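\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\DX}{\Delta_{p,X}}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[Vector fields with drift]{The sharp range of equivalence of viscosity and weak solutions for $p$-Laplacians of $C^1$ vector fields with drift}
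\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35D40, 35K92; Secondary 35J92, 35H20, 35K70, 35B60}

\begin{abstract}
We study the equation
\[
X_0u+\sum_{j=1}^m X_j^*\big(\abs{Xu}^{p-2}X_ju\big)=0,
\]
where $X_0,\dots,X_m$ are $C^1$ vector fields with no bracket condition and no group structure. For $p\ge2$ we prove that continuous viscosity solutions and continuous weak solutions are the same. This covers parabolic and kinetic equations, and it gives a comparison principle and a Rad\'o type theorem. The range is sharp: if $1<p<1+1/k$, there are $C^k$ vector fields for which a linear function is a viscosity solution but not a weak solution. For the kinetic $p$-Laplace equation the equivalence holds for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear diffusions that act only in prescribed directions occur in sub-Riemannian geometry, in stochastic control and games, and in kinetic theory. Energy methods produce weak solutions of such equations. Dynamic programming and monotone approximation produce viscosity solutions. Results can be carried from one theory to the other only when the two kinds of solutions are known to agree.

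We examine this question for the equation
\begin{equation}\label{eq:main}
X_0u-\DX u=0,\qquad
\DX u:=\sum_{j=1}^m\diver\big(\abs{Xu}^{p-2}(X_ju)\,\sigma_j\big).
\end{equation}
Here $X_j=\sigma_j\cdot D$, $0\le j\le m$, are vector fields in an open set $\Om\subset\R^n$, and $Xu=(X_1u,\dots,X_mu)$. Time, if present, is one of the $n$ variables. The choice $X_0=\partial_t$ gives the evolutionary $p$-Laplace equation of a system of vector fields, whose coefficients may depend on time. Another case is the kinetic $p$-Laplace equation
\begin{equation}\label{eq:kin}
\partial_tu+v\cdot D_yu-\diver_v\big(\abs{D_vu}^{p-2}D_vu\big)=0.
\end{equation}
Expanding the divergence in \eqref{eq:main} differentiates the coefficients once, so $C^1$ is the natural class of vector fields for viscosity solutions. We determine the exponents for which the equivalence holds throughout this class: it holds if $p\ge2$, and it fails for every $p<2$.

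In the Euclidean case the equivalence is due to Juutinen, Lindqvist, and Manfredi \cite{JLM}. Proofs by infimal convolution were given in \cite{LM,JJ,Si}. For $p=2$ the equation is linear, and degenerate linear equations were treated by Ishii \cite{Is}. For $p\ne2$ the subelliptic theory has relied on a group law: Bieske considered the Heisenberg group \cite{Bi1} and Carnot groups \cite{Bi2}, and a nonlocal version is in \cite{MT}. Comparison results beyond groups can be found in \cite{BBM,BB,Me}. We know of no earlier equivalence theorem for \eqref{eq:main} with $p\neq2$, a drift, and general vector fields. For viscosity solutions of a normalized variant of \eqref{eq:kin}, see \cite{FNV}.

The difficulty is the lack of translation invariance. The sup-convolution $u_\eps$ of a subsolution satisfies an inequality whose coefficients are evaluated at the displaced point $y=x+\eps Du_\eps(x)$. If $p\ne2$, moving them back to $x$ creates an error that can be as large as $\eps\abs{Du_\eps}^4$. This is not small unless $u$ has some Euclidean regularity, and the equation provides none.

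We therefore leave the horizontal gradient at $y$, move only the outer vector fields to $x$, and work in divergence form. The error then becomes, up to a power of the horizontal gradient,
\[
\eps\abs{Du_\eps}^2\,(n+\eps\Delta u_\eps).
\]
This is large at some points, but it is a divergence up to terms that we can control. We cancel it by adding a cubic corrector to the flux. The cost of the corrector is paid by a positive quadratic term in the viscosity inequality which is usually discarded. The corrected flux is monotone in the gradient, and so the singular part of $D^2u_\eps$ has a favorable sign.

For $p<2$ the operator is undefined where $Xu=0$, and it is customary to ignore the test functions with vanishing horizontal gradient. This is harmless in the Euclidean case \cite{JLM}. We show that for vector fields it can produce false solutions, because flux can be created on a Cantor set on which $Xu=0$. The example has $C^k$ coefficients for any given $k<1/(p-1)$, so no finite amount of smoothness is enough for all $p>1$. For \eqref{eq:kin} this does not happen, and we obtain the equivalence for all $p>1$. We do not decide the singular case for general $C^\infty$ vector fields.

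\tableofcontents

\section{The space $W^{1,p}_{X,\loc}$}

Throughout, $1<p<\infty$ and $\sigma_0,\dots,\sigma_m\in C^1(\Om;\R^n)$. Repeated indices are summed from $1$ to $m$. For $w\in L^1_\loc(\Om)$ we set
\[
\langle X_jw,\phi\rangle=-\int_\Om w\diver(\phi\sigma_j)\ud x,\qquad \phi\in C_c^1(\Om).
\]
The space $W^{1,p}_{X,\loc}(\Om)$ consists of those $w\in L^p_\loc(\Om)$ for which $X_1w,\dots,X_mw$ belong to $L^p_\loc(\Om)$. Nothing is assumed about $X_0w$.

Let $\rho_\delta$ be the standard even mollifier. We use Friedrichs' lemma in the following form; see \cite{Fr} and \cite[Lemma II.1]{DL}.

\begin{lemma}\label{lem:fried}
Let $V\Subset U\Subset\Om$, $1\le r<\infty$, and $0\le j\le m$. For small $\delta$, the operators
\[
w\mapsto X_j(w*\rho_\delta)-(X_jw)*\rho_\delta
\]
are uniformly bounded from $L^r(U)$ to $L^r(V)$, and they converge strongly to zero as $\delta\to0$.
\end{lemma}

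It gives a chain rule for the drift.

\begin{lemma}\label{lem:chain}
Let $w\in L^\infty_\loc\cap W^{1,p}_{X,\loc}(\Om)$, $G\in L^{p'}_\loc(\Om;\R^m)$, and $\mu\in\R$. Suppose that
\[
\int_\Om (G\cdot X\phi+\mu\phi)\ud x+\langle X_0w,\phi\rangle\le0
\]
for all nonnegative $\phi\in C^1_c(\Om)$. Then, for the same $\phi$ and every nondecreasing $\Theta\in C^2(\R)$,
\[
\int_\Om \Big(\phi\,\Theta''(w)\,G\cdot Xw+\Theta'(w)(G\cdot X\phi+\mu\phi)-\Theta(w)\diver(\phi\sigma_0)\Big)\ud x\le0 .
\]
\end{lemma}

\begin{proof}
Put $w_\delta=w*\rho_\delta$ and $\zeta_\delta=\Theta'(w_\delta)\phi$, and test with $\zeta_\delta*\rho_\delta$. By Lemma \ref{lem:fried}, $Xw_\delta\to Xw$ in $L^p_\loc$. Hence $\zeta_\delta\to\Theta'(w)\phi$ and $X\zeta_\delta\to X(\Theta'(w)\phi)$ in $L^p$. A second use of the lemma shows that $X(\zeta_\delta*\rho_\delta)$ has the same limit as $X\zeta_\delta$. Finally, the $\zeta_\delta$ are uniformly bounded, and so
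\[
\langle X_0w,\zeta_\delta*\rho_\delta\rangle=\int_\Om\zeta_\delta X_0w_\delta\ud x+o(1)
=-\int_\Om\Theta(w_\delta)\diver(\phi\sigma_0)\ud x+o(1).
\]
Letting $\delta\to0$ proves the claim.
\end{proof}

We write $A(\xi)=\abs{\xi}^{p-2}\xi$ and $a(\xi)=DA(\xi)$ for $\xi\in\R^m$. The map $A$ is strictly monotone:
\begin{equation}\label{eq:mono}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')>0\quad\text{if }\xi\ne\xi'.
\end{equation}
If $p\ge2$, then $A\in C^1(\R^m;\R^m)$ and
\begin{equation}\label{eq:ell}
\abs{\xi}^{p-2}I\le a(\xi)\le(p-1)\abs{\xi}^{p-2}I .
\end{equation}
For a symmetric matrix $M$ we write $M[h,h']=h\cdot Mh'$ and $M[h]=M[h,h]$.

\section{Notions of solutions}

All sub- and supersolutions in this paper are locally bounded. In each of the definitions below, $u$ is a supersolution if $-u$ is a subsolution, and a solution if it is both.

\begin{definition}
A function $u\in L^\infty_\loc\cap W^{1,p}_{X,\loc}(\Om)$ is a \emph{weak subsolution} of \eqref{eq:main} if
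\[
\int_\Om A(Xu)\cdot X\phi\ud x+\langle X_0u,\phi\rangle\le0
\]
for every nonnegative $\phi\in C^1_c(\Om)$.
\end{definition}

If $\vp\in C^2(\Om)$, then $X\vp$ is of class $C^1$, and
\begin{equation}\label{eq:expanded}
\DX\vp=a_{ij}(X\vp)\Big(D^2\vp[\sigma_i,\sigma_j]+\sigma_i\cdot (D\sigma_j)^TD\vp\Big)+A_i(X\vp)\diver\sigma_i .
\end{equation}
This expression is defined and continuous everywhere if $p\ge2$, and on the set $\{X\vp\ne0\}$ if $p<2$. We say that $\vp$ touches $u$ from above at $x_0$ if $u-\vp$ has a local maximum equal to zero there.

\begin{definition}\label{def:visc}
A locally bounded upper semicontinuous function $u$ is a \emph{viscosity subsolution} of \eqref{eq:main} if
\[
X_0\vp(x_0)-\DX\vp(x_0)\le0
\]
whenever $\vp\in C^2$ touches $u$ from above at $x_0$. If $p<2$, this is required only when $X\vp(x_0)\ne0$.
\end{definition}

Equivalently, the inequality holds for the elements of the second order superjets of $u$; see \cite{CIL}. When $p<2$ and there is a drift, one more condition is needed. We state it in Section \ref{sec:singular}.

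Since no bracket condition is assumed, a weak subsolution need not have any Euclidean regularity. We use its upper semicontinuous regularization
\[
u^*(x)=\esslimsup_{y\to x}u(y),
\]
which satisfies $u\le u^*$ almost everywhere.

\section{Equivalence of the two notions}\label{sec:equiv}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\ge2$, and let $X_0,\dots,X_m$ be $C^1$ vector fields.
\begin{enumerate}
\item Every viscosity subsolution of \eqref{eq:main} belongs to $W^{1,p}_{X,\loc}(\Om)$ and is a weak subsolution.
\item If $u$ is a weak subsolution, then $u^*$ is a viscosity subsolution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For $p\ge2$, a continuous function is a viscosity solution of \eqref{eq:main} if and only if it is a weak solution.
\end{corollary}

We begin the \emph{proof of Theorem \ref{thm:main}} with part (2). Suppose that $\vp$ touches $u^*$ from above at $x_0$ and violates the required inequality. Adding $\abs{x-x_0}^4$ to $\vp$, we may assume that the touching is strict. In a small ball $B\Subset\Om$ centered at $x_0$ we then have
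\[
X_0\vp-\DX\vp\ge\mu>0 .
\]
Thus Lemma \ref{lem:chain} applies in $B$ to $w=u-\vp\le0$ and $G=A(Xu)-A(X\vp)$. Moreover, $G\cdot Xw\ge0$ by \eqref{eq:mono}. Let $\Theta(s)=(s+\delta)_+^3$. For small $\delta>0$, the function $\Theta(w)$ vanishes almost everywhere outside $\frac12B$. Choosing $\phi=1$ near the closure of $\frac12B$, we get
\[
\mu\int_B\Theta'(w)\ud x\le\int_B\Theta(w)\diver\sigma_0\ud x\le C\delta\int_B\Theta'(w)\ud x .
\]
If $C\delta<\mu$, it follows that $w\le-\delta$ almost everywhere in $B$. This contradicts $u^*(x_0)=\vp(x_0)$.

\begin{remark}\label{rem:easy}
The argument used only that the touching is strict and that $A(X\vp)$ is of class $C^1$ near $x_0$. In particular, part (2) holds for every $p>1$.
\end{remark}

Part (1) is the substantial one. Lemma \ref{lem:limit} below says that a function admitting approximations with the properties (a) and (b) of the next proposition is a weak subsolution. It therefore remains to prove

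\begin{proposition}\label{prop:core}
Let $p\ge2$, let $u$ be a viscosity subsolution of \eqref{eq:main}, and let $V\Subset\Om$ be open. For small $\eps>0$ there are Lipschitz functions $u_\eps$ on $V$ and fields $F_\eps\in L^\infty(V;\R^m)$ with the following properties.
\begin{enumerate}
\item[(a)] The $u_\eps$ are uniformly bounded, $u_\eps\to u$ pointwise, and $F_\eps-Xu_\eps\to0$ in $L^p(V)$ as $\eps\to0$.
\item[(b)] For each $\psi\in C_c^1(V)$ with $0\le\psi\le1$ there are numbers $\gamma_\eps\to0$ such that
\begin{equation}\label{eq:approx}
\int_V\Big(A(F_\eps)\cdot X(\psi^p\chi)+\psi^p\chi\,X_0u_\eps\Big)\ud x\le\gamma_\eps\Big(1+\int_V\psi^p\abs{F_\eps}^p\ud x\Big)
\end{equation}
for all Lipschitz functions $\chi$ with $1\le\chi\le3$.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{sec:core}, after the preparations of Section \ref{sec:lemmas}. Before that, we deduce a comparison principle for evolution equations. Here $\Om=\mathcal O\times(0,T)$ with $\mathcal O$ bounded, the last variable is denoted by $t$, and
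\begin{equation}\label{eq:time}
X_0t=1,\qquad X_1t=\dots=X_mt=0 .
\end{equation}
The parabolic boundary is $\partial_P\Om=(\overline{\mathcal O}\times\{0\})\cup(\partial\mathcal O\times[0,T))$.

\begin{theorem}\label{thm:comp}
Let $p\ge2$ and assume \eqref{eq:time}. Let $u_1$ be a viscosity subsolution and $u_2$ a viscosity supersolution of \eqref{eq:main} such that
\[
\limsup_{x\to x_0}\,(u_1-u_2)(x)\le0\quad\text{for all }x_0\in\partial_P\Om .
\]
Then $u_1\le u_2$ almost everywhere in $\Om$.
\end{theorem}

\begin{corollary}
Under the same assumptions on $p$ and the vector fields, two viscosity solutions in $C(\overline\Om)$ that agree on $\partial_P\Om$ are equal.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
By Theorem \ref{thm:main}, Lemma \ref{lem:chain} applies to $w=u_1-u_2$, $G=A(Xu_1)-A(Xu_2)$, and $\mu=0$. Fix $\delta>0$ and $T'<T$. The set $E=\{w\ge\delta,\ t\le T'\}$ is a compact subset of $\Om$. Take $\Theta(s)=(s-\delta)_+^3$, and let $\phi$ be the product of $e^{-Lt}(T'-t)_+^2$ and a cutoff function equal to one near $E$. On $E$ we have $X\phi=0$. If $L>\max_E\abs{\diver\sigma_0}$, then also $\diver(\phi\sigma_0)<0$ on $E\cap\{t<T'\}$. Since $G\cdot Xw\ge0$, the lemma forces $\Theta(w)=0$ almost everywhere in $\{t<T'\}$. Now let $\delta\to0$ and $T'\to T$.
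\end{proof}

\section{Three lemmas on regularization}\label{sec:lemmas}

By Alexandrov's theorem, a semiconvex function $w$ has a second order Taylor expansion almost everywhere. We denote the matrix of this expansion by $D^2w$. It is the density of the absolutely continuous part of the distributional Hessian; see \cite[Chapter 6]{EG}. The first lemma is a form of the mollification argument of Julin and Juutinen \cite{JJ}.

\begin{lemma}\label{lem:fatou}
Let $w$ be semiconvex in $V$, with $\abs{Dw}\le R$. Let $\cB(x,\eta)$ be a finite sum of terms $\phi(x)B(x,\eta)$, where $\phi$ is Lipschitz with compact support in $V$, and $B$ is a $C^1$ map from a neighborhood of $V\times\overline B_R$ to $\R^n$. Suppose that
\[
e\cdot D_\eta\cB(x,\eta)\,e\ge0\qquad\text{for }x\in V,\ \abs{\eta}\le R,\ e\in\R^n .
\]
Then
\[
\int_V\Big((\diver_x\cB)(x,Dw)+\tr\big(D_\eta\cB(x,Dw)D^2w\big)\Big)\ud x\le0 .
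\]
\end{lemma}

\begin{proof}
For $w_\delta=w*\rho_\delta$ the integral is zero, by the divergence theorem. On the support of $\cB$ we have $\abs{Dw_\delta}\le R$ and $D^2w_\delta\ge-CI$, so the integrands are bounded from below uniformly in $\delta$. Since $Dw_\delta\to Dw$ and $D^2w_\delta\to D^2w$ almost everywhere, Fatou's lemma applies.
\end{proof}

Now let $p\ge2$, and let $u$ be a viscosity subsolution. Fix $V\Subset U\Subset\Om$ and $K>0$ with $\abs u\le K$ on $\overline U$. For $x\in V$, define
\[
u_\eps(x)=\max_{y\in\overline U}\Big\{u(y)-\frac{\abs{y-x}^2}{2\eps}\Big\}.
\]
We assume that $2\sqrt{K\eps}<\dist(V,\partial U)$. A maximizer $y$ satisfies
\begin{equation}\label{eq:disp}
\frac{\abs{y-x}^2}{\eps}\le2(u(y)-u(x))\le4K .
\end{equation}
The function $u_\eps$ is Lipschitz and $u_\eps+\abs{x}^2/(2\eps)$ is locally convex. Also, $\abs{u_\eps}\le K$ and $u_\eps\to u$ pointwise. At a point of differentiability the maximizer is $y=x+\eps Du_\eps(x)$. By \eqref{eq:disp}, upper semicontinuity, and dominated convergence,
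\begin{equation}\label{eq:theta}
\eps\abs{Du_\eps}^2\le4K,\qquad \eps\abs{Du_\eps}^2\to0\ \text{ in }L^r(V)\text{ for every }r<\infty .
\end{equation}

For $x\in V$ and $\eps\abs\eta^2\le4K$ we put $y=x+\eps\eta$ and
\begin{equation}\label{eq:symbols}
F_j=\sigma_j(y)\cdot\eta,\qquad \beta_j=D\sigma_j(y)^T\eta,\qquad \ts_j=\sigma_j(y)+\eps\beta_j .
\end{equation}
Each $F_j$ is a $C^1$ function of $(x,\eta)$, and
\[
D_xF_j=\beta_j,\qquad D_\eta F_j=\ts_j .
\]
We write $F=(F_1,\dots,F_m)$, so that $F_0$ is not a component of $F$.

\begin{lemma}\label{lem:point}
Suppose that $u_\eps$ has a second order expansion at $x$. Let $\eta=Du_\eps(x)$, $M=D^2u_\eps(x)$, and
\[
G_j=\beta_j+M\ts_j,\qquad \Lambda=\tr M+\frac{n+1}\eps .
\]
Then $\Lambda>0$ and
\begin{equation}\label{eq:point}
a_{ij}(F)\,\ts_i\cdot G_j+A_i(F)\diver\sigma_i(y)\ \ge\ F_0+\abs F^{p-2}\frac{\abs G^2}{\Lambda},
\end{equation}
where $\abs G^2=\sum_{j=1}^m\abs{G_j}^2$.
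\end{lemma}

\begin{proof}
The matrix $P=M+\eps^{-1}I$ is nonnegative and $\Lambda=\tr P+\eps^{-1}$. Hence $\Lambda>0$ and $P\le\Lambda I$.

For any matrix $T$ and small $h\in\R^n$, the definition of $u_\eps$ gives
\begin{align*}
u(y+h)&\le u_\eps(x+Th)+\frac{\abs{y-x+h-Th}^2}{2\eps}\\
&=u(y)+\eta\cdot h+\frac12\Big(M[Th]+\frac{\abs{h-Th}^2}{\eps}\Big)+o(\abs h^2).
\end{align*}
For $\lambda>0$, define the quadratic form
\[
Q_\lambda[h]=\min_{w\in\R^n}\Big\{(M+\lambda I)[w]+\frac{\abs{h-w}^2}\eps\Big\}.
\]
The minimum is attained at $w=\eps^{-1}(P+\lambda I)^{-1}h$, which is linear in $h$. Thus $(\eta,Q_\lambda)$ is in the superjet of $u$ at $y$. In the rest of the proof $a=a(F)$ and $\sigma_j=\sigma_j(y)$. By \eqref{eq:expanded},
\[
F_0-A_i(F)\diver\sigma_i(y)\le a_{ij}\big(Q_\lambda[\sigma_i,\sigma_j]+\sigma_i\cdot\beta_j\big).
\]
Diagonalize the nonnegative matrix $a$, use the minimality in the definition of $Q_\lambda$, and let $\lambda\to0$. For arbitrary vectors $w_1,\dots,w_m$ this yields
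\[
F_0-A_i(F)\diver\sigma_i(y)\le a_{ij}\Big(M[w_i,w_j]+\frac{(\sigma_i-w_i)\cdot(\sigma_j-w_j)}\eps+\sigma_i\cdot\beta_j\Big).
\]
Substitute $w_i=\ts_i-h_i$, so that $\sigma_i-w_i=h_i-\eps\beta_i$. Since $a$ is symmetric, the right-hand side equals
\[
a_{ij}\big(\ts_i\cdot G_j-2h_i\cdot G_j+P[h_i,h_j]\big).
\]
With $h_i=G_i/\Lambda$, the last two terms add up to at most $-a_{ij}G_i\cdot G_j/\Lambda$. Now \eqref{eq:point} follows from \eqref{eq:ell}.
\end{proof}

The third lemma is valid for all $p>1$. Its proof uses truncated differences as test functions, as in \cite{BM,KKP}.

\begin{lemma}\label{lem:limit}
Let $1<p<\infty$. If $u_\eps$ and $F_\eps$ have the properties {\rm(a)} and {\rm(b)} of Proposition \ref{prop:core}, then $u$ is a weak subsolution of \eqref{eq:main} in $V$.
\end{lemma}

\begin{proof}
Let $\abs{u_\eps}\le K$ and fix $\psi$. We first use $\chi=2+u_\eps/K$ in \eqref{eq:approx}. The drift term is
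\[
\int_V\psi^pX_0\Big(2u_\eps+\frac{u_\eps^2}{2K}\Big)\ud x,
\]
and an integration by parts shows that it is bounded. For $I_\eps=\int\psi^p\abs{F_\eps}^p\ud x$, H\"older's inequality and (a) therefore give
\[
I_\eps\le C(1+I_\eps^{1/p'})+K\gamma_\eps(1+I_\eps).
\]
So $F_\eps$ is bounded in $L^p_\loc(V)$ as $\eps\to0$. It follows that $u\in W^{1,p}_{X,\loc}(V)$ and that $F_\eps\to Xu$ weakly in $L^p_\loc(V)$.

Next let $w=u_\eps-u_{\eps'}$ and $T_\kappa(s)=\max\{-\kappa,\min\{s,\kappa\}\}$. Use $\chi=2+T_\kappa(w)/\kappa$ in the inequality for $\eps$, and $\chi=2-T_\kappa(w)/\kappa$ in the one for $\eps'$. Add the two and multiply by $\kappa$. The drift terms add up to
\[
\int_V\psi^pX_0\Big(2\kappa(u_\eps+u_{\eps'})+\int_0^wT_\kappa(s)\ud s\Big)\ud x,
\]
which is $O(\kappa)$ after an integration by parts. The terms containing $X\psi$ are also $O(\kappa)$. With $e=(A(F_\eps)-A(F_{\eps'}))\cdot(F_\eps-F_{\eps'})\ge0$, we obtain from (a) that
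\[
\limsup_{\eps,\eps'\to0}\int_{\{\abs w<\kappa\}}\psi^pe\ud x\le C\kappa .
\]
The measure of $\{\abs w\ge\kappa\}$ tends to zero, and $\kappa$ and $\psi$ are arbitrary. Hence $e\to0$ locally in measure. By \eqref{eq:mono} and the $L^p$ bound, $F_\eps$ is locally Cauchy in measure, and its limit must be $Xu$. As $A(F_\eps)$ is bounded in $L^{p'}_\loc$, we conclude that $A(F_\eps)\to A(Xu)$ in $L^1_\loc(V)$.

Taking $\chi=1$ and letting $\eps\to0$ proves the weak inequality for the test functions $\psi^p$. Given $0\le\phi\in C^1_c(V)$, choose a cutoff function $\zeta$ equal to one on the support of $\phi$. For $\lambda>0$, the function $(\phi+\lambda)\zeta^p$ is a positive multiple of such a $\psi^p$, and it tends to $\phi$ in $C^1$ as $\lambda\to0$.
\end{proof}

\section{The corrected flux}\label{sec:core}

We keep the notation \eqref{eq:symbols} and prove Proposition \ref{prop:core} with the sup-convolutions $u_\eps$ and with
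\[
F_\eps(x)=F(x,Du_\eps(x)).
\]
For $\eps\abs\eta^2\le4K$ we abbreviate
\[
\theta=\eps\abs\eta^2,\qquad\omega=\abs F^{p-2},\qquad d_i=\sigma_i(x)-\ts_i .
\]
The segment from $x$ to $y$ lies in $U$, where the coefficients have bounded derivatives. Therefore
\begin{equation}\label{eq:d}
\sum_{i=1}^m\abs{d_i}^2\le C\eps\theta,\qquad\abs{F_j-\sigma_j(x)\cdot\eta}\le C\theta\quad(0\le j\le m).
\end{equation}
Together with \eqref{eq:theta}, this proves (a).

To prove (b), fix $\psi$ and $\chi$. We shall apply Lemma \ref{lem:fatou} to the flux
\begin{equation}\label{eq:flux}
\cB(x,\eta)=\psi(x)^p\Big(\chi(x)A_i(F)\,\sigma_i(x)+N\,g(F)\,W(\eta)\Big),
\end{equation}
where
\[
W(\eta)=\eps^2\abs\eta^2\eta,\qquad g(\xi)=(L^p+\abs\xi^p)^{\frac{p-2}p}.
\]
The constants $N,L\ge1$ are chosen below, independently of $\eps$, $\psi$, and $\chi$. Direct computation gives
\begin{equation}\label{eq:W}
\abs W^2=\eps\theta^3,\qquad DW\ge\eps\theta I,\qquad\tr DW=(n+2)\eps\theta,
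\end{equation}
and
\begin{equation}\label{eq:g}
\omega\le g(F),\qquad\abs{Dg(F)}^2\le\frac{(p-2)^2}{L^2}\,\omega\,g(F).
\end{equation}
From now on $a$, $g$, and $g_j=\partial g/\partial\xi_j$ are evaluated at $F$.

We claim that $N$ and $L$ can be chosen so that
\begin{equation}\label{eq:key}
\abs{\chi\,a_{ij}\,d_i\cdot H_j}+N\abs{g_j\,W\cdot H_j}\le\omega\frac{\abs H^2}{\ell}+N\eps\theta g\,\ell
\end{equation}
for all vectors $H_1,\dots,H_m\in\R^n$ and all $\ell>0$. Indeed, by \eqref{eq:ell}, \eqref{eq:d}, \eqref{eq:g}, and Young's inequality, the first term on the left is at most
\[
\omega\frac{\abs H^2}{2\ell}+C_1\eps\theta g\,\ell .
\]
By \eqref{eq:W} and \eqref{eq:g}, the second is at most
\[
\omega\frac{\abs H^2}{2\ell}+\frac{N^2(p-2)^2\theta^2}{2L^2}\,\eps\theta g\,\ell .
\]
Since $\theta\le4K$, it is enough to take $N\ge2C_1$ and then $L^2\ge N(p-2)^2(4K)^2$.

The inequality \eqref{eq:key} is used twice. First, it shows that $\cB$ is monotone in $\eta$. For a unit vector $e$, put $\tau_j=\ts_j\cdot e$. Then
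\[
e\cdot D_\eta\cB\,e=\psi^p\Big(\chi a_{ij}\tau_i\tau_j+\chi a_{ij}(d_i\cdot e)\tau_j+Ng_j(W\cdot e)\tau_j+Ng\,DW[e]\Big).
\]
The first term in the parentheses is at least $\omega\abs\tau^2$, and the last is at least $N\eps\theta g$. By \eqref{eq:key} with $H_j=\tau_je$ and $\ell=1$, the whole expression is nonnegative. Thus Lemma \ref{lem:fatou} applies to $\cB$ and $u_\eps$.

Second, we estimate the integrand $\mathcal D$ in that lemma. At a point where $u_\eps$ has a second order expansion, the chain rule and the notation of Lemma \ref{lem:point} give
\begin{align*}
\mathcal D={}&A(F)\cdot X(\psi^p\chi)+Ng\,W\cdot D(\psi^p)\\
&+\psi^p\chi\big(a_{ij}\,\ts_i\cdot G_j+A_i(F)\diver\sigma_i(x)\big)\\
&+\psi^p\big(\chi\,a_{ij}\,d_i\cdot G_j+Ng_j\,W\cdot G_j+Ng\tr(DW\,M)\big).
\end{align*}
Let $\varpi_\eps$ be the supremum of $\sum_{i=1}^m\abs{\diver\sigma_i(x)-\diver\sigma_i(y)}$ over $x\in V$ and $\abs{y-x}\le2\sqrt{K\eps}$. Then $\varpi_\eps\to0$. By Lemma \ref{lem:point} and $1\le\chi\le3$, the second line is at least
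\[
\psi^p\Big(\chi F_0+\omega\frac{\abs G^2}\Lambda-3\varpi_\eps\abs F^{p-1}\Big).
\]
Since $P=M+\eps^{-1}I\ge0$, it follows from \eqref{eq:W} that
\[
\tr(DW\,M)\ge\eps\theta\tr P-(n+2)\theta=\eps\theta\Lambda-(n+3)\theta .
\]
Hence, by \eqref{eq:key} with $H=G$ and $\ell=\Lambda$, the third line is at least
\[
-\psi^p\Big(\omega\frac{\abs G^2}\Lambda+(n+3)N\theta g\Big).
\]
The terms containing $G$ cancel, and no second derivatives remain. Using \eqref{eq:d} for $F_0$, and $\abs W\le C\sqrt\eps$, we arrive at
\begin{align*}
\mathcal D\ge{}&A(F)\cdot X(\psi^p\chi)+\psi^p\chi X_0u_\eps\\
&-C\Big(\varpi_\eps\psi^p\abs F^{p-1}+\theta\,\psi^pg+\sqrt\eps\,\abs{D\psi}\,\psi^{p-1}g\Big).
\end{align*}
Here $C$ does not depend on $\eps$ or $\chi$. Lemma \ref{lem:fatou} states that $\int_V\mathcal D\ud x\le0$. Finally,
\[
\psi^{p-2}g\le(L^p+\psi^p\abs F^p)^{\frac{p-2}p},
\]
so H\"older's inequality gives \eqref{eq:approx} with
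\[
\gamma_\eps=C\Big(\varpi_\eps+\big\|\eps\abs{Du_\eps}^2\big\|_{L^{p/2}(V)}+\sqrt\eps\,\|D\psi\|_\infty\Big).
\]
This tends to zero by \eqref{eq:theta}. Proposition \ref{prop:core}, and with it Theorem \ref{thm:main}, is proved. \qed

\section{An application: removability of a level set}

Juutinen and Lindqvist \cite{JL} extended Rad\'o's theorem to the Euclidean $p$-Laplacian and related equations by means of viscosity solutions. We follow the two-step form of the argument in \cite[Section 7]{JLP}, which treats the regular and the critical part of the zero set separately.

\begin{theorem}\label{thm:rado}
Let $p>2$, and let $X_0,\dots,X_m$ be $C^1$ vector fields. If $u\in C^1(\Om)$ is a weak solution of \eqref{eq:main} in $\{u\ne0\}$, then it is a weak solution in $\Om$.
\end{theorem}

\begin{proof}
Let $\phi\in C^1_c$ be supported in a small neighborhood of a point where $u=0$ and $Du\ne0$. Take a smooth function $\zeta$ with $\zeta=0$ near $0$ and $\zeta=1$ outside $[-1,1]$, and test with $\phi\,\zeta(u/\delta)$. By the coarea formula, the term in which $\zeta$ is differentiated is
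\[
\int_{-1}^1\zeta'(s)J(\delta s)\ud s,\qquad J(s)=\int_{\{u=s\}}\phi\,\frac{\abs{Xu}^p}{\abs{Du}}\ud\mathcal H^{n-1}.
\]
The implicit function theorem shows that $J$ is continuous. Hence this term tends to $J(0)\int\zeta'=0$ as $\delta\to0$. So $u$ is a weak solution, and therefore a viscosity solution, outside the closed set $\{u=0,\ Du=0\}$.

If $\vp$ touches $u$ at a point of that set, then $D\vp=0$ there. Since $p>2$, both $X_0\vp$ and $\DX\vp$ vanish at the point. Thus $u$ is a viscosity solution in all of $\Om$, and Corollary \ref{cor:main} applies.
\end{proof}

\section{The singular range}\label{sec:singular}

In this section $1<p<2$. We first show that Theorem \ref{thm:main} does not extend to any such $p$, even without a drift.

\begin{theorem}\label{thm:counter}
Let $k\ge1$ be an integer and $1<p<1+1/k$. There are a disc $B\subset\R^2$ and $f\in C^k(\R^2;\R^2)$ such that the vector fields
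\[
X_0=0,\qquad X_i=\partial_{x_i}+f_i(x)\,\partial_z\quad(i=1,2)
\]
have the following properties in $\Om=B\times\R$.
\begin{enumerate}
\item The function $u(x,z)=z$ is a viscosity solution of \eqref{eq:main}, but not a weak solution.
\item There is a second viscosity solution $\widetilde u\in C(\overline\Om)$ such that $\widetilde u=u$ on $\partial\Om$ and $\widetilde u-u$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\alpha=1/(p-1)>k$. For $\frac14<\lambda<\frac12$, define $\beta\in(0,1)$ by $\lambda^\beta=1/(4\lambda)$. Since $\beta\to1$ as $\lambda\to\frac12$, we may fix $\lambda$ so that $\alpha\beta>k$. Let $T_1,\dots,T_4$ be the homotheties of ratio $\lambda$ centered at the corners of the open unit square $Q$. Let $Z$ be their invariant Cantor set and $\nu$ its self-similar probability measure.

The set $Q\setminus Z$ is open and connected. Choose $\varrho\in C_c^\infty(Q\setminus Z)$ with integral one. For a word $w$ of length $j$ in the letters $1,\dots,4$, let $T_w$ be the corresponding composition, and put $\varrho_w=\lambda^{-2j}\varrho\circ T_w^{-1}$. A smooth function with compact support and zero mean in a domain is the divergence of a smooth field with compact support in that domain; see \cite[Section III.3]{Ga}. So there is $S_0\in C_c^\infty(Q\setminus Z;\R^2)$ with
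\[
\diver S_0=\tfrac14(\varrho_1+\dots+\varrho_4)-\varrho .
\]
Define
\[
S=\sum_{j=0}^\infty\ \sum_{\abs w=j}(4\lambda)^{-j}\,S_0\circ T_w^{-1}.
\]
On the support of a term with $\abs w=j$, the distance to $Z$ is comparable to $\lambda^j$, and terms with the same $j$ have disjoint supports. Hence $S$ is continuous, vanishes on $Z$, is smooth outside $Z$, and satisfies
\[
\abs{D^lS}\le C_l\dist(\cdot,Z)^{\beta-l},\qquad l=0,1,2,\dots
\]
The divergence of the sum over $j<J$ telescopes to $4^{-J}\sum_{\abs w=J}\varrho_w-\varrho$. Consequently,
\[
\diver S=\nu-\varrho
\]
in the sense of distributions. Let $B$ be a disc centered at a point of $Z$ and disjoint from the support of $\varrho$. Then $\diver S=\nu\ne0$ in $B$.

Set $f=\abs S^{\alpha-1}S$, so that $A(f)=S$. The map $\xi\mapsto\abs\xi^{\alpha-1}\xi$ is of class $C^k$, and its derivatives of order $l\le k$ are $O(\abs\xi^{\alpha-l})$. By the chain rule,
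\[
\abs{D^lf}\le C\dist(\cdot,Z)^{\alpha\beta-l}\quad\text{outside }Z,\qquad l\le k .
\]
As $\alpha\beta>k$, this implies $f\in C^k(\R^2;\R^2)$.

For $u=z$ we have $Xu=f$, and in the sense of distributions
\[
\DX u=\diver S=\nu\otimes\mathrm dz .
\]
So $u$ is not a weak solution. On the other hand, a test function that touches $u$ has the same gradient as $u$ at the point of contact. If its horizontal gradient is nonzero, then the point lies outside $Z\times\R$, where $u$ is a classical solution. The required inequality then follows from \eqref{eq:expanded} and $a\ge0$. This proves (1).

For (2), let $h\in W^{1,p}_0(B)$ minimize $\int_B\abs{f+Dh}^p\ud x$. The integrand has standard $p$-growth, so $h\in C(\overline B)$ and $h=0$ on $\partial B$; see \cite[Chapter 7]{Gi}. We have $\diver A(f+Dh)=0$ in $B$, and in particular $h\not\equiv0$. Thus $\widetilde u=z+h(x)$ is a continuous weak solution. It is a viscosity solution by Remark \ref{rem:easy}.
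\end{proof}

\begin{remark}
The example cannot be excluded by also testing the normalized equation at the points where $X\vp=0$. Indeed, $Df=0$ wherever $f=0$. If $\vp$ touches $u$ from above at such a point, then the matrix $(X_iX_j\vp)$ is nonnegative there. Hence $\sum_iX_iX_i\vp+(p-2)e_ie_jX_iX_j\vp\ge0$ for every unit vector $e$. The same applies to touching from below.
\end{remark}

We finish with the kinetic equation. Write $x=(v,z)\in\R^m\times\R^{n-m}$, and let
\begin{equation}\label{eq:kinfields}
X_j=\partial_{v_j}\quad(1\le j\le m),\qquad X_0=b(v)\cdot D_z,\quad b\in C^1 .
\end{equation}
Equation \eqref{eq:kin} is the case $z=(y,t)$, $b(v)=(v,1)$. Fix $s>p'$. In the manner of Ohnuma and Sato \cite{OS}, we add the following requirement to Definition \ref{def:visc}.
\begin{itemize}
\item[($*$)] If $\vp=c\abs{v-v_0}^s+\zeta(z)$, with $c\ge0$ and $\zeta\in C^2$, touches $u$ from above at $(v_0,z_0)$, then $X_0\vp(v_0,z_0)\le0$.
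\end{itemize}

\begin{theorem}\label{thm:kin}
For the vector fields \eqref{eq:kinfields}, Theorem \ref{thm:main}, Corollary \ref{cor:main}, and Theorems \ref{thm:comp} and \ref{thm:rado} hold also when $1<p<2$.
\end{theorem}

\begin{proof}
In ($*$) the touching can be made strict by adding $\abs{v-v_0}^s+\abs{z-z_0}^2$. Since $(s-1)(p-1)>1$, the field $A(X\vp)$ is of class $C^1$, and its divergence vanishes at $v=v_0$. So part (2) of Theorem \ref{thm:main} follows from Remark \ref{rem:easy}.

For part (1) we use a kernel that is flat in $v$, as in \cite{JJ}. With $V$, $U$, and $K$ as before, let
\[
u_\eps(v,z)=\max_{(v',z')\in\overline U}\Big\{u(v',z')-\frac{\abs{v'-v}^s}{s\eps^s}-\frac{\abs{z'-z}^2}{2\eps}\Big\}.
\]
These functions are Lipschitz and semiconvex in $V$. They are uniformly bounded and converge pointwise to $u$. Consider a point where $u_\eps$ has a second order expansion, and let $(v',z')$ be a maximizer. With $F=D_vu_\eps$ we have
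\[
\abs{v'-v}\le C\eps,\qquad\abs{D_zu_\eps}\le C\eps^{-1/2},\qquad\abs F=\eps^{-s}\abs{v'-v}^{s-1},
\]
and
\begin{equation}\label{eq:flat}
D_v^2u_\eps\ge-C_\eps\abs F^{\frac{s-2}{s-1}}I .
\end{equation}
The pair $(Du_\eps,D^2u_\eps)$ is in the superjet of $u$ at $(v',z')$. If $F\ne0$, this gives
\begin{equation}\label{eq:kinpoint}
\tr(a(F)D_v^2u_\eps)\ge b(v')\cdot D_zu_\eps\ge X_0u_\eps-C\sqrt\eps .
\end{equation}
If $F=0$, then $v'=v$ and
\[
u(\bar v,\bar z)\le\frac{\abs{\bar v-v}^s}{s\eps^s}+u_\eps(v,z+\bar z-z')+\frac{\abs{z'-z}^2}{2\eps}
\]
near $(v,z')$, with equality at that point. Hence ($*$) yields $X_0u_\eps\le0$.

Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ near $0$ and $\zeta=1$ on $[1,\infty)$. The map $A_\delta(\xi)=\zeta(\abs\xi/\delta)A(\xi)$ is smooth and monotone. Moreover, $DA_\delta-\zeta(\abs\xi/\delta)a$ is a nonnegative matrix of norm at most $C\delta^{p-2}$, supported in $\{\abs\xi\le\delta\}$. By \eqref{eq:flat} and \eqref{eq:kinpoint},
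\[
\tr(DA_\delta(F)D_v^2u_\eps)\ge\zeta(\abs F/\delta)\,(X_0u_\eps-C\sqrt\eps)-C_\eps\delta^{\,p-1-\frac1{s-1}} .
\]
The last exponent is positive because $s>p'$. Let $\phi\ge0$ be Lipschitz with compact support in $V$. We apply Lemma \ref{lem:fatou} to $\cB=\phi\,(A_\delta(\eta_v),0)$, where $\eta_v$ denotes the first $m$ components of $\eta$, and let $\delta\to0$. Since $X_0u_\eps\le0$ almost everywhere on $\{F=0\}$, we obtain
\[
\int_V\big(A(Xu_\eps)\cdot X\phi+\phi X_0u_\eps\big)\ud x\le C\sqrt\eps\int_V\phi\ud x .
\]
Thus (a) and (b) hold with $F_\eps=Xu_\eps$, and Lemma \ref{lem:limit} shows that $u$ is a weak subsolution.

Corollary \ref{cor:main} and Theorem \ref{thm:comp} follow as before. So does Theorem \ref{thm:rado}, because at a point where $D\vp=0$ the only condition to be checked is ($*$), and it holds trivially.
\end{proof}

\end{document}
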